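\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,enumerate}
\usepackage[margin=27mm]{geometry}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{\boldmath #1:}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Irreducible Triangulations Have at Most $6g+1$ Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a triangulation of a surface of Euler genus $g\geq1$ in which no edge can be contracted has at most $6g+1$ vertices. This improves the bound $13g-4$ of Joret and Wood. The new bound is attained in the projective plane, and for non-orientable surfaces its leading constant is within a factor $\frac{12}{11}$ of optimal.
\end{abstract}

\maketitle

\section{Introduction}

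Contracting edges for as long as possible reduces any triangulation of a surface to an irreducible one. Barnette and Edelson~\cite{BE} showed that, on a given surface, this process has only finitely many outcomes. Many questions about all triangulations thus become questions about a finite list; see \cite{BCN,JW} for examples. This paper concerns the size of the members of that list.

Graphs are finite and simple, surfaces are closed and connected, and our terminology follows \cite{MT}. The sphere with $h$ handles, $\mathbb{S}_h$, has \emph{Euler genus} $2h$, and the sphere with $g$ crosscaps, $\mathbb{N}_g$, has Euler genus $g$. A \emph{triangulation} is the graph of a simplicial decomposition of a surface. It is \emph{irreducible} if no edge can be contracted so as to leave a triangulation of the same surface. A \emph{triangle} is a $3$-cycle, which we identify with its vertex set. In an irreducible triangulation of a surface other than the sphere, each edge lies in a non-facial triangle \cite{MT}.

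The irreducible triangulations have been listed for Euler genus at most $4$; see Sulanke~\cite{Sul1,Sul2}. For general $g\geq1$, Nakamoto and Ota~\cite{NO} gave the first linear bound on their order, $171g-72$. Joret and Wood~\cite{JW} lowered it to $13g-4$, which has remained the record. Both proofs rest on the behaviour of Euler genus under $2$-vertex amalgamation. Later work treats surfaces with boundary \cite{BCN} and $k$-irreducible triangulations \cite{DFM}, with larger constants. Our result is:

\begin{theorem}\label{thm:main}
An irreducible triangulation of a surface of Euler genus $g\geq1$ has at most $6g+1$ vertices.
\end{theorem}

Equality holds for the triangulation $K_7-E(K_3)$ of the projective plane \cite{Bar}. Sulanke~\cite{Sul2} constructed irreducible triangulations of $\mathbb{N}_g$ with $\lfloor\frac{11}{2}g\rfloor$ vertices, and of $\mathbb{S}_h$ with $\lfloor\frac{17}{2}h\rfloor$ vertices. So the best constant valid for all large $g$ lies between $\frac{11}{2}$ and $6$. Sulanke's lists show that $\lfloor\frac{11}{2}g\rfloor$ is the true maximum for $\mathbb{N}_2$, $\mathbb{N}_3$ and $\mathbb{N}_4$. We do not determine whether this holds for every $g\geq2$.

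\section{Background Lemmas}

Two triangles of an embedded graph \emph{cross at $v$} if $v$ is their only common vertex and their edges alternate around $v$. The \emph{link} of a vertex $v$ in a triangulation is the cycle formed by its neighbours, in their order around $v$. Our starting point is Sulanke's observation that two triangles cross at each vertex of an irreducible triangulation \cite[Theorem~1]{Sul1}. His argument gives the following slightly more precise statement.

\begin{lemma}\label{lem:cross}
Let $vab$ be a non-facial triangle in an irreducible triangulation of a surface of positive Euler genus. Let $P$ be either of the two paths from $a$ to $b$ in the link of $v$. Then some non-facial triangle $vcd$ with $c,d\in V(P)$ is crossed at $v$ by a non-facial triangle.
\end{lemma}

\begin{proof}
Choose a non-facial triangle $vcd$ with $c,d\in V(P)$ so that the subpath $P'$ of $P$ from $c$ to $d$ is shortest. Since $vcd$ is not a face, $P'$ has an internal vertex $e$. The edge $ve$ lies in a non-facial triangle $vef$, and $f\notin V(P')$ by minimality. Hence $vcd$ and $vef$ cross at $v$.
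\end{proof}

If $\Sigma$ has Euler genus $g$, then $H_1(\Sigma;\F_2)$ has dimension $g$. It carries a symmetric bilinear form $\ip{\cdot}{\cdot}$, whose value on two transverse closed curves is the parity of their number of intersections. Disjoint triangles therefore have product $0$, and triangles that cross at a vertex have product $1$. Bounding genus by the rank of such a form is a known technique; see for instance Fulek and Kyn\v{c}l~\cite{FK}.

We keep only the following data. A \emph{triple system} is a finite family $\T$ of $3$-element sets, together with a symmetric matrix $(\ip{S}{T})_{S,T\in\T}$ over $\F_2$ such that $\ip{S}{T}=0$ whenever $S\cap T=\emptyset$. Its \emph{rank} is the rank of this matrix. If $S\cap T=\{v\}$ and $\ip{S}{T}=1$, then $\{S,T\}$ is a \emph{crossing pair at $v$}, and $v$ is a \emph{crossing point}. Call distinct $S,T\in\T$ \emph{adjacent} if $\ip{S}{T}=1$. This defines the \emph{components} of $\T$. The matrix has one diagonal block for each component, so the rank of $\T$ is the sum of the ranks of its components. The discussion above and Lemma~\ref{lem:cross} give:

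\begin{lemma}\label{lem:system}
In an irreducible triangulation of a surface of Euler genus $g\geq1$, the non-facial triangles form a triple system of rank at most $g$, in which every vertex is a crossing point.
\end{lemma}

All our lower bounds on rank come from the standard fact about block triangular matrices:

\begin{lemma}\label{lem:tri}
Let $\beta$ be a bilinear form of rank $r$. Let $E_1,\dots,E_k,F_1,\dots,F_k$ be subspaces with $\beta(E_i,F_j)=0$ whenever $i<j$. Then the ranks of the restrictions of $\beta$ to $E_i\times F_i$ sum to at most $r$.
\end{lemma}

\section{A Simple Proof}\label{sec:simple}

We first obtain the weaker bound $12g$, which is already below $13g-4$ for $g\geq5$. The two lemmas of this section are used again for Theorem~\ref{thm:main}. Throughout, $\T$ is a triple system of rank $\rho$. A \emph{cover} is a set that meets both triples of every crossing pair.

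\begin{lemma}\label{lem:cover}
There is a cover with at most $3\rho$ elements. If $\T$ is connected and $x\in\bigcup\T$, then there is a cover that contains $x$ and has at most $2\rho+1$ elements.
\end{lemma}

\begin{proof}
Start with $L=\emptyset$. While there are $A,B\in\T$ with $\ip{A}{B}=1$ and $B\cap L=\emptyset$, add the elements of $A$ to $L$. The successive pairs $(A_i,B_i)$ satisfy $\ip{A_i}{B_i}=1$, and $A_i\cap B_j=\emptyset$ for $i<j$. By Lemma~\ref{lem:tri}, the process stops after at most $\rho$ steps, and then $L$ is a cover.

If $\T$ is connected, start instead with $L=\{x\}$. As long as some triple misses $L$, there are adjacent triples $A$ and $B$ such that $A$ meets $L$ and $B$ does not. Using such a pair adds at most two elements to $L$.
\end{proof}

Now let $L$ be any cover, and let $W$ be the set of crossing points outside $L$. The next lemma selects points of $W$ whose crossing pairs interact with each other only at unselected points.

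\begin{lemma}\label{lem:select}
There is a partition $W=I\cup Z$, and a crossing pair $\{A_v,B_v\}$ at each $v\in I$, such that:
\begin{enumerate}[\upshape(a)]
\item each element of $Z$ lies in $A_v\cup B_v$ for some $v\in I$;
\item if $v,w\in I$ are distinct, $S\in\{A_v,B_v\}$, $T\in\{A_w,B_w\}$, and $S\cap T$ misses $L\cup Z$, then $\ip{S}{T}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We maintain a set $U\subseteq W$ and a family $\mathcal{S}\subseteq\T$ that contains a crossing pair at each element of $U$. Initially $U=W$ and $\mathcal{S}=\T$. While $U\neq\emptyset$, perform the following step.

First replace $\mathcal{S}$ by a minimal subfamily that still contains a crossing pair at each element of $U$. We claim that some $v\in U$ now has exactly one crossing pair in $\mathcal{S}$. Suppose that each has at least two. Say that $S\in\mathcal{S}$ is \emph{essential} for $u\in U$ if $S$ belongs to every crossing pair at $u$ in $\mathcal{S}$. By minimality, each triple is essential for some $u$. At most one triple is essential for a given $u$, so $|\mathcal{S}|\leq|U|$. On the other hand, each $u\in U$ lies in at least three triples of $\mathcal{S}$. Each of these triples meets $L$, and so contains at most two elements of $U$. Thus $3|U|\leq2|\mathcal{S}|\leq2|U|$, a contradiction.

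Take such a $v$, and let $\{A_v,B_v\}$ be its crossing pair in $\mathcal{S}$. Put $v$ in $I$, put the other elements of $U\cap(A_v\cup B_v)$ in $Z$, and delete all these elements from $U$. This completes the step.

Property (a) is immediate. For (b), assume by symmetry that $v$ was chosen before $w$, and suppose that $\ip{S}{T}=1$. Then $w\notin S$, since $w$ remained in $U$ after $v$ was chosen. Also, $T$ contains an element of $L$, which is not in $S$. Hence $S\cap T$ is a single element $u$. This is a crossing point outside $L\cup Z$, so $u\in I$. Since $u\in S$, it was chosen no later than $v$. The family $\mathcal{S}$ only shrinks, so it contained both $S$ and $T$ when $u$ was chosen. Therefore $\{S,T\}=\{A_u,B_u\}$. But then $w$ left $U$ at that step, a contradiction.
\end{proof}

For $v\in I$, call $A_v\cap(L\cup Z)$ and $B_v\cap(L\cup Z)$ the \emph{traces} of $v$. They are disjoint. Each of them meets $L$ and has at most two elements, so each contains at most one element of $Z$. In particular, $|Z|\leq2|I|$ by (a).

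Two sets are \emph{separated} by a linear order if one of them entirely precedes the other. For a uniformly random order, disjoint sets of sizes $s$ and $t$ are separated with probability $2/\binom{s+t}{s}$. That is, the probability is
\begin{equation}\label{eq:prob}
1,\quad \tfrac23,\quad \tfrac13\qquad\text{for}\qquad (s,t)=(1,1),\quad(1,2),\quad(2,2),\quad\text{respectively.}
\end{equation}
Hence some order of $L\cup Z$ separates the traces of at least $\frac13|I|$ elements $v\in I$. For each of them, name the triples so that the trace of $A_v$ comes first. List these elements according to the last element of the trace of $A_v$. If $v$ is listed before $w$, then the trace of $A_v$ precedes that of $B_w$, so $\ip{A_v}{B_w}=0$ by (b). Lemma~\ref{lem:tri} gives $\frac13|I|\leq\rho$, and thus $|W|\leq3|I|\leq9\rho$. By Lemmas~\ref{lem:system} and~\ref{lem:cover}, an irreducible triangulation has at most $3g+9g=12g$ vertices.

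\section{Proof of Theorem~\ref{thm:main}}

Three changes to Section~\ref{sec:simple} are needed:
\begin{itemize}
\item where $Z$ is involved in many traces, its intersections are cancelled algebraically instead of being avoided by the order;
\item the remaining elements of $Z$ are placed in the order at well-chosen positions;
\item components are treated separately, so that the smaller cover in Lemma~\ref{lem:cover} is available.
\end{itemize}
These lead to the following statement about triple systems.

\begin{theorem}\label{thm:triples}
Let $\T$ be a connected triple system of rank $\rho$, and let $x\in\bigcup\T$. Then $\T$ has at most $6\rho$ crossing points other than $x$.
\end{theorem}

For the all-ones matrix, this says that at most seven points occur as the intersection of two members of an intersecting family of triples. That is the $3$-uniform case of a problem studied by Lov\'asz and by Tuza~\cite{Tuz}; see Talbot~\cite{Tal}. Our tools also come from that area. Random orders are familiar from proofs of Bollob\'as's set-pair inequality, and the determinant below is the simplest instance of Lov\'asz's exterior algebra method \cite{Lov}.

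By Lemma~\ref{lem:cover}, Theorem~\ref{thm:triples} follows from the next lemma.

\begin{lemma}\label{lem:four}
If $L$ is a cover of a triple system of rank $\rho$, then at most $4\rho$ crossing points lie outside $L$.
\end{lemma}

To prove it, fix $W$, $I$, $Z$ and the pairs $\{A_v,B_v\}$ as in Lemma~\ref{lem:select}.

\head{Cancelling Intersections}
Consider a partition $Z=Z_1\cup Z_2$ and a linear order of $L\cup Z_2$. Say that $v\in I$ is \emph{split} if this order separates $A_v\cap(L\cup Z_2)$ from $B_v\cap(L\cup Z_2)$. The \emph{value} of $v$ is $0$ if $v$ is not split. If $v$ is split, then its value is $\frac12$ when $A_v\cup B_v$ meets $Z_1$, and $1$ otherwise.

\begin{lemma}\label{lem:value}
The values of the elements of $I$ sum to at most $\rho$.
\end{lemma}

\begin{proof}
Choose distinct scalars $t_z$, for $z\in Z_1$, in a large enough field $K\supseteq\F_2$. Define a bilinear form on $K^{\T}\otimes K^2$ by
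$$\beta(S\otimes p,\,T\otimes q):=\ip{S}{T}\det(p,q)\enspace.$$
Its rank is $2\rho$. Each triple $T\in\{A_v,B_v\}$ contains at most one element of $Z_1$. If it contains $z\in Z_1$, let $E_T$ be the line spanned by $T\otimes(1,t_z)$. Otherwise let $E_T:=T\otimes K^2$.

The traces of $v$ are disjoint and the scalars are distinct. So the restriction of $\beta$ to $E_{A_v}\times E_{B_v}$ has rank $1$ if $A_v\cup B_v$ meets $Z_1$, and rank $2$ otherwise. For split $v$, this rank is twice the value of $v$.

For each split $v$, name the triples so that $A_v\cap(L\cup Z_2)$ precedes $B_v\cap(L\cup Z_2)$. List the split elements according to the last element of $A_v\cap(L\cup Z_2)$. Suppose that $v$ is listed before $w$. Then $A_v\cap B_w$ misses $L\cup Z_2$. If it meets $Z_1$, then the determinant vanishes. If not, then $\ip{A_v}{B_w}=0$ by Lemma~\ref{lem:select}(b). In both cases $\beta(E_{A_v},E_{B_w})=0$. Now apply Lemma~\ref{lem:tri}.
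\end{proof}

\head{Choosing the Partition and the Order}
Define a multigraph $F$ with vertex set $Z$ as follows. If both traces of $v\in I$ meet $Z$, regard $v$ as an \emph{edge} joining these two distinct elements of $Z$. If exactly one trace meets $Z$, regard $v$ as a \emph{half-edge} at that element. Otherwise, call $v$ \emph{free}.

A component of $F$ with $h$ vertices, $e$ edges and $\ell$ half-edges accounts for $h+e+\ell$ elements of $W$. Call it \emph{dense} if $3e+\ell\geq3h$, and \emph{sparse} otherwise. Since $e\geq h-1$, a sparse component is a tree with $\ell\leq2$. Let $Z_1$ and $Z_2$ be the sets of vertices in dense and in sparse components, respectively.

In each sparse component, choose a root $r$ and an element $p(r)\in I$ as follows.
\begin{itemize}
\item If $\ell\geq1$, let $p(r)$ be a half-edge and let $r$ be its vertex.
\item If $\ell=0$, then $h\geq2$ by Lemma~\ref{lem:select}(a). Let $r$ be a leaf and let $p(r)$ be its edge.
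\end{itemize}
For every other vertex $z$ of the component, let $p(z)$ be the edge from $z$ to its parent. For each $z\in Z_2$, one trace of $p(z)$ has the form $\{y,z\}$ with $y\in L$. Call $y$ the \emph{anchor} of $z$.

Let $*$ be a new symbol, and order $L\cup\{*\}$ uniformly at random. For each $y\in L$, insert the elements anchored at $y$ next to $y$, on the side facing $*$, so that together with $y$ they form an interval. Among them, put elements of greater depth in their trees nearer to $y$. Deleting $*$ leaves a random order of $L\cup Z_2$.

\head{Expected Values}
We show that each component of $F$ has expected total value at least $\frac14(h+e+\ell)$.

In a dense component, \eqref{eq:prob} shows that each edge is always split, and that each half-edge is split with probability at least $\frac23$. The expected total is therefore at least
$$\tfrac12e+\tfrac13\ell\;=\;\tfrac14(e+\ell)+\tfrac1{12}(3e+\ell)\;\geq\;\tfrac14(h+e+\ell)\enspace.$$

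Now consider a sparse component. Here every split element has value $1$, and $h+e+\ell=2h-1+\ell$. Note that two elements of $(L\cup\{*\})-\{y\}$, possibly equal, lie on the same side of $y$ with probability at least $\frac23$.

Let $z$ be a non-root vertex with anchor $y$ and parent $z'$. The traces of $p(z)$ are $\{y,z\}$ and $\{x,z'\}$ for some $x\in L-\{y\}$. Let $y'$ be the anchor of $z'$. If $y'\neq y$, then $p(z)$ is split whenever $x$ and $y'$ lie on the same side of $y$. If $y'=y$, then $z$ lies between $y$ and $z'$, so $p(z)$ is split whenever $x$ and $*$ lie on the same side of $y$. In both cases, $p(z)$ is split with probability at least $\frac23$.

Suppose that $\ell=0$, and let $c$ be the only child of $r$. Then $p(r)=p(c)$. The two traces of this edge lie in the intervals of two different anchors, so it is always split. The expected total is at least
$$1+\tfrac23(h-2)\;=\;\tfrac13(2h-1)\;\geq\;\tfrac14(2h-1)\enspace.$$

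Suppose that $\ell\geq1$, and let $y$ be the anchor of $r$. One trace of the half-edge $p(r)$ is $\{y,r\}$, and the other consists of at most two elements of $L-\{y\}$. So $p(r)$ is also split with probability at least $\frac23$. The expected total is at least $\frac23h$, which is at least $\frac14(2h-1+\ell)$ unless $(h,\ell)=(1,2)$.

In that last case, let the second half-edge have traces $\{y'',r\}$ and $Q$, where $y''\in L$ and $Q\subseteq L-\{y''\}$. If $y\notin Q$, then it is split whenever $\{y,y''\}$ and $Q$ are separated. This has probability at least $\frac13$. If $y\in Q$, then it is split whenever $y''$ and $*$ lie on one side of $y$ and the other element of $Q$, if any, lies on the opposite side. This has probability at least $\frac16$. The expected total is thus at least $\frac23+\frac16>\frac34$, as required.

Finally, each free element has expected value at least $\frac13$ by \eqref{eq:prob}. So the expected sum of all values is at least $\frac14|W|$, and $|W|\leq4\rho$ by Lemma~\ref{lem:value}. This proves Lemma~\ref{lem:four} and Theorem~\ref{thm:triples}.

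\head{Splitting Vertices into Clusters}
Let $G$ be an irreducible triangulation with $n$ vertices of a surface of Euler genus $g\geq1$. Applied directly, Theorem~\ref{thm:triples} costs one extra vertex for each component. We now show that this cost is incurred at most once.

Thicken each vertex $v$ to a round disc $D_v$, and each edge to a band. Draw each non-facial triangle as a closed curve, consisting of a straight chord in each of its three discs and a strand along each of its three bands. Make the strands in each band disjoint. Moreover, for each edge choose one end $v$, and order the strands in its band so that their chords in $D_v$ are pairwise disjoint. This is possible because these chords leave $D_v$ through distinct bands. Two of the curves now meet at most once, and they meet transversally. Hence distinct non-facial triangles $S$ and $T$ satisfy $\ip{S}{T}=1$ if and only if their curves meet.

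A \emph{cluster at $v$} is a connected component of the union of the chords in $D_v$. It is \emph{proper} if it contains the chords of two triangles that cross at $v$. Call $v$ \emph{plain} if there is exactly one cluster at $v$. By Lemma~\ref{lem:cross}, that cluster is proper.

\begin{lemma}\label{lem:cluster}
If $v$ is not plain, then there are at least two proper clusters at $v$.
\end{lemma}

\begin{proof}
This is clear if every cluster at $v$ is proper. Otherwise, let $vab$ be a non-facial triangle whose chord lies in an improper cluster. This chord cuts $D_v$ into two parts, one for each path $P$ from $a$ to $b$ in the link of $v$. For either $P$, Lemma~\ref{lem:cross} gives a triangle $vcd$ with $c,d\in V(P)$ whose chord lies in a proper cluster. Since $vcd\neq vab$, one of $c,d$ is an internal vertex of $P$. This proper cluster is connected and misses the chord of $vab$, so it lies in the part corresponding to $P$. The two choices of $P$ therefore give distinct proper clusters.
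\end{proof}

Replace each non-facial triangle by the set of three clusters through which its curve passes, keeping the matrix $(\ip{S}{T})$. Disjoint triples of clusters come from disjoint curves. So this is a triple system $\widehat{\T}$ of rank at most $g$, and every proper cluster is a crossing point of it. All triples containing a given cluster lie in the same component of $\widehat{\T}$.

\head{Summing over the Components}
Give weight $1$ to the cluster at each plain vertex, weight $\frac12$ to every other proper cluster, and weight $0$ to each improper cluster. By Lemma~\ref{lem:cluster}, the total weight is at least $n$.

Consider a component of $\widehat{\T}$. Let $\rho$ be its rank and $X$ its set of clusters. If some $x\in X$ is improper, then $X$ has weight at most $6\rho$, by Theorem~\ref{thm:triples} applied with this $x$. Otherwise every cluster in $X$ is a crossing point, so $|X|\leq6\rho+1$. If two of these clusters have weight $\frac12$, then $X$ again has weight at most $6\rho$.

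In the remaining case, $X$ has weight at most $6\rho+1$, and at most one of its clusters is at a non-plain vertex. Let $U$ be the set of plain vertices whose cluster is in $X$. Since $|X|\geq3$, the set $U$ is non-empty. If $u\in U$ and $uw\in E(G)$, then $uw$ lies in a non-facial triangle. Its curve passes through the only cluster at $u$, so $X$ contains a cluster at $w$. Thus at most one vertex outside $U$ has a neighbour in $U$. Since $G$ is $2$-connected, $|U|\geq n-1$. Different components have disjoint sets $U$, so this case occurs at most once.

The ranks of the components sum to at most $g$. Hence $n\leq6g+1$, which completes the proof of Theorem~\ref{thm:main}.\qed

\head{The Limit of the Method}
The constant $6$ in Theorem~\ref{thm:triples} is best possible. Let $m\geq2$, and let $e_0,\dots,e_m$ be the standard basis of $\F_2^{m+1}$. For $1\leq i\leq m$, assign the vector $e_i$ to the four triples
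$$a_ib_ic_i,\quad a_ib_i'c_i',\quad a_i'b_ic_i',\quad a_i'b_i'c_i\enspace,$$
and assign $e_0+e_i$ to the triple $za_ia_i'$. The dot product makes this a connected triple system of rank at most $m+1$ with $6m+1$ crossing points. Reaching $\frac{11}{2}g$ would therefore require more than a sharper form of Theorem~\ref{thm:triples}.

\begin{thebibliography}{99}

\bibitem{Bar} D.~Barnette. Generating the triangulations of the projective plane. \emph{J. Combin. Theory Ser. B} 33:222--230, 1982.

\bibitem{BE} D.~W. Barnette and A.~L. Edelson. All 2-manifolds have finitely many minimal triangulations. \emph{Israel J. Math.} 67:123--128, 1989.

\bibitem{BCN} A.~Boulch, \'E.~Colin de Verdi\`ere, and A.~Nakamoto. Irreducible triangulations of surfaces with boundary. \emph{Graphs Combin.} 29:1675--1688, 2013.

\bibitem{DFM} V.~Delecroix, O.~Fontaine, and A.~de Mesmay. On the size of $k$-irreducible triangulations. In \emph{Proc. SoCG 2026}, LIPIcs 367, 38:1--38:16. arXiv:2603.20030.

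\bibitem{FK} R.~Fulek and J.~Kyn\v{c}l. $\mathbb{Z}_2$-genus of graphs and minimum rank of partial symmetric matrices. arXiv:1903.08637, 2019.

\bibitem{JW} G.~Joret and D.~R. Wood. Irreducible triangulations are small. \emph{J. Combin. Theory Ser. B} 100:446--455, 2010.

\bibitem{Lov} L.~Lov\'asz. Flats in matroids and geometric graphs. In \emph{Combinatorial Surveys}, pp.~45--86. Academic Press, 1977.

\bibitem{MT} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{NO} A.~Nakamoto and K.~Ota. Note on irreducible triangulations of surfaces. \emph{J. Graph Theory} 20:227--233, 1995.

\bibitem{Sul1} T.~Sulanke. Generating irreducible triangulations of surfaces. arXiv:math/0606687, 2006.

\bibitem{Sul2} T.~Sulanke. Irreducible triangulations of low genus surfaces. arXiv:math/0606690, 2006.

\bibitem{Tal} J.~Talbot. The number of $k$-intersections of an intersecting family of $r$-sets. arXiv:math/0306119, 2003.

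\bibitem{Tuz} Zs.~Tuza. Critical hypergraphs and intersecting set-pair systems. \emph{J. Combin. Theory Ser. B} 39:134--145, 1985.

\end{thebibliography}

\end{document}
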